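\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\road}{\mathrm{road}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}

\title{\textbf{The field-road exclusion process at all exchange rates:\\ phase diagram, optimal rate and fluctuations}}
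\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfaro, Mourragui and Tr\'eton derived the purely diffusive field-road model from an exclusion process on a $p$-dimensional cylinder of size $N$, coupled to its base with a fixed intensity. We let this intensity $\alpha_N$ be arbitrary, add any finite-range reaction in the field, and find the scaling limit in all cases. If $p\ge3$ or $\alpha_N=o(N)$, the limit is the field-road reaction-diffusion system, with a Wentzell boundary condition when $\alpha_N\to\infty$. If $p=2$ and $\alpha_N$ is of order $N$ or larger, the law of large numbers fails. The limit is then a stochastic PDE with a Wright--Fisher noise on the road, whose strength we compute. Without reaction, we show that the worst-case mean square error is of exact order $(1+\min(\alpha_N,N))N^{1-p}+N^{-2}$, and we prove a non-equilibrium central limit theorem throughout the deterministic regime.
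\end{abstract}

\noindent\textbf{MSC2020:} 60K35, 82C22, 60H15, 35K57.

\tableofcontents

\section{Introduction}

This paper determines the scaling limit of the \emph{field-road exclusion process} of Alfaro, Mourragui and Tr\'eton \cite{AMT} over the whole range of its exchange parameter. The process lives on a discrete cylinder (the field) and on a copy of its base (the road). The main theorem of \cite{AMT} is a law of large numbers, without rate, for a fixed exchange intensity and no reaction. We strengthen it in three ways. We allow every sequence of intensities $\alpha_N$ and every finite-range reaction, and we locate the exact threshold at which the law of large numbers breaks down. For the reaction-free model we obtain the optimal rate of convergence, uniformly in $\alpha_N$ and in the initial configuration. For the same model we identify the Gaussian fluctuations.

The three results have a common source. The exchange between the field and the road is a voter interaction, so it conserves mass only on average. The road therefore produces a noise of variance of order $(1+\min(\alpha_N,N))N^{1-p}$. This always dominates the noise of the field, and it is macroscopic when $p=2$ and $\alpha_N\gtrsim N$.

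\subsection{The field-road model and its fast exchange limit}

Berestycki, Roquejoffre and Rossi \cite{BRR} introduced the field-road model to describe invasions that are accelerated by a line of fast diffusion. On the cylinder $\Lambda=\T^{p-1}\times(0,1)$, with points $(x,y)$ and with equal exchange coefficients, it reads
\begin{equation}\label{pde}
\begin{cases}
\partial_tv=d\Delta v+f(v),\qquad \partial_yv|_{y=1}=0,\\
-d\,\partial_yv|_{y=0}=\alpha(u-v|_{y=0}),\\
\partial_tu=D\Delta_xu+\alpha(v|_{y=0}-u).
\end{cases}
\end{equation}
Here $v$ is the density in the field and $u$ the density on the road. The reaction in \cite{BRR} is of Fisher--KPP type. The case $f=0$ is the one reached in \cite{AMT}; see \cite{ADT,ACN} for the analysis of purely diffusive versions.

As $\alpha\to\infty$, the last two lines of \eqref{pde} turn into the Wentzell condition
\begin{equation}\label{wentzell}
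v|_{y=0}=u,\qquad \partial_tu=D\Delta_xu+d\,\partial_yv|_{y=0};
\end{equation}
see \cite{HT,HTT} for such limits at the PDE level. We call this system \eqref{pde} with $\alpha=\infty$. We shall see that in the planar case the particle system may select instead
\begin{equation}\label{spde}
\begin{cases}
\partial_tv=d\Delta v+f(v),\qquad \partial_yv|_{y=1}=0,\qquad v|_{y=0}=u,\\
\partial_tu=D\partial_{xx}u+d\,\partial_yv|_{y=0}+\sqrt{2K\,u(1-u)}\;\dot W,
\end{cases}
\end{equation}
where $\dot W$ is a space-time white noise on the road.

\subsection{Exclusion processes, boundaries and voter noise}

For the exclusion process on a segment, Baldasso, Menezes, Neumann and Souza \cite{BMNS} showed how the strength of the reservoirs selects the boundary condition. The corresponding non-equilibrium fluctuations are found in \cite{FGN,GJMN}. Recently, Franco, Franco and Gon\c calves \cite{FFG} obtained deterministic Wentzell conditions in dimension one from a finite reservoir. Reaction terms were derived from Glauber dynamics by De Masi, Ferrari and Lebowitz \cite{DFL}, and a quantitative central limit theorem on the torus is proved in \cite{GK}. For the field-road process we know of no result beyond \cite{AMT}.

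Mueller and Tribe \cite{MT} derived one-dimensional equations with Wright--Fisher noise from voter models; see also \cite{DF} and, on metric graphs, \cite{Fan}. Stirring perturbed by a voter model is studied in \cite{JL}. In \eqref{spde} the domain is two-dimensional, the noise sits on its boundary, and the constant $K$ comes from a microscopic boundary layer.

Several of our tools are borrowed. The semigroup representation of the empirical measure goes back to Nagy \cite{Nagy}, and test functions corrected by a resolvent are used in \cite{FL,Jara}. Our comparison of discrete and continuous resolvents is in the spirit of Post and Simmer \cite{PS}. Non-coalescence probabilities are familiar as noise coefficients for the voter model \cite{PrS}. Uniqueness for Wright--Fisher equations through moments is due to Shiga \cite{Shiga}; see also \cite{AT}.

\section{Notations and main results}

\subsection{Sets and related notations}

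Fix $p\ge2$ and put $n=p-1$. Let $\T=\R/\Z$ and, for $N\ge3$, let $\T_N=\Z/N\Z$. The set of sites is
\[
V_N=\T_N^n\times\{0,\dots,N-1\},
\]
and we write $z=(i,j)$. The layer $j=0$ is the road, and the other layers form the field $\Lambda_N$. An \emph{edge} is a pair of nearest neighbours that lie both in the field or both in the road. For functions on $V_N$ we use the scalar product
\[
\la\varphi,\varphi'\ra_N=N^{-n}\sum_{i}\varphi(i,0)\varphi'(i,0)+N^{-p}\sum_{z\in\Lambda_N}\varphi(z)\varphi'(z),
\]
with norm $\|\cdot\|_N$. Constants $C$ may depend on $p,d,D$, on the reaction, and on a test function when one has been fixed. They never depend on $N$, on $\alpha_N$ or on the initial configuration.

\subsection{Description of the microscopic model}

Fix $d,D>0$, $b\in[0,1]$, a sequence $\alpha_N\ge0$, and a function $c\ge0$ on $\{0,1\}^{\Z^p}$ that depends only on the coordinates in a cube $\mathsf B$ centred at $0$. The Markov process $\zeta_t\in\{0,1\}^{V_N}$ makes the following moves.
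\begin{itemize}
\item \emph{Diffusion.} The values at the two ends of an edge are swapped at rate $dN^2$ in the field and at rate $DN^2$ on the road.
\item \emph{Exchange.} The site $(i,1)$ copies $(i,0)$ at rate $N\alpha_N$. The site $(i,0)$ copies $(i,1)$ at rate $\alpha_N$.
\item \emph{Reservoir.} Each site $(i,N-1)$ is resampled from the Bernoulli law of parameter $b$ at rate $1$.
\item \emph{Reaction.} Each site $z$ with $z+\mathsf B\subset\Lambda_N$ flips at rate $c(\tau_z\zeta)$, where $\tau_z$ is the shift.
\end{itemize}
For $c=0$ and constant $\alpha_N$, this is the process of \cite{AMT}. Put $\hat c(\eta)=(1-2\eta(0))c(\eta)$. The reaction term $f(v)$ is the mean of $\hat c$ under the Bernoulli product measure of density $v$; it is a polynomial. For instance, $c(\eta)=(1-\eta(0))\frac1{2p}\sum_{|z|=1}\eta(z)$ gives the Fisher--KPP term $f(v)=v(1-v)$.

We build the process from independent Poisson clocks. The reaction clocks have rate $\|c\|_\infty$ and are thinned. Following swaps and copies backwards from $(z,t)$ defines the \emph{ancestral line} of $(z,t)$, which ends at time $0$ or at a resampling. Let $\tilde\zeta$ be the process with $c=0$ built from the same clocks and the same initial configuration. The two processes agree at $(z,t)$ unless a reaction clock rings on this line, so
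\begin{equation}\label{coupling}
\PP\big(\zeta_t(z)\ne\tilde\zeta_t(z)\big)\le\|c\|_\infty t.
\end{equation}
We write $\E_\zeta$ for the expectation when $\zeta_0=\zeta$.

\subsection{Functional spaces and macroscopic equations}

Let $\cH=L^2(\Lambda)\times L^2(\T^n)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. We write $F=(G,H)$ for test functions, $F^\road=H$, and $\one=(1,1)$. The set $\cK$ of pairs $\rho=(v,u)$ with values in $[0,1]$ carries the weak topology of $\cH$, which makes it compact and metrizable.

The cell of the road site $(i,0)$ is $\square_i=i/N+[0,1/N)^n$. The cell of the field site $(i,j)$ is $\square_i\times[\frac{j-1}{N-1},\frac j{N-1})$. For $\varphi:V_N\to\R$, let $J\varphi\in\cH$ be equal to $\varphi(z)$ on the cell of each road site $z$, and to $(1-1/N)^{1/2}\varphi(z)$ on the cell of each field site $z$. The factor makes $J$ an isometry. The \emph{empirical density} is
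\[
\pi_N(t)=J\zeta_t\in\cK.
\]
Against Lipschitz test functions it differs by $O(1/N)$ from the empirical measure of \cite{AMT}.

For $\alpha\in[0,\infty)$, consider on $H^1(\Lambda)\times H^1(\T^n)$ the closed form
\[
\cE^\alpha(F)=d\int_\Lambda|\nabla G|^2+D\int_{\T^n}|\nabla H|^2+\alpha\int_{\T^n}(G|_{y=0}-H)^2 .
\]
The form $\cE^\infty$ is the restriction of $\cE^0$ to the pairs with $G|_{y=0}=H$. Let $A^\alpha\le0$ be the self-adjoint operator of $\cE^\alpha$, and set $R^\alpha=(1-A^\alpha)^{-1}$ and $S^\alpha_t=e^{tA^\alpha}$. Since $\cE^\alpha$ is a Dirichlet form, $S_t^\alpha$ preserves $\cK$ and $\one$, and contracts $L^1$. For $t>0$ it is compact from $\cH$ into $H^1\times H^1$.

\begin{definition}[Solutions]\label{def}
For a continuous path $\rho=(v,u):[0,\infty)\to\cK$ and $F\in\Dom(A^\alpha)$, set
\[
M^F_t=\la\rho_t-\rho_0,F\ra-\int_0^t\Big(\la\rho_s,A^\alpha F\ra+\int_\Lambda f(v_s)G\Big)ds .
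\]
The path solves \eqref{pde} if $M^F=0$ for all such $F$. When $p=2$ and $\alpha=\infty$, a continuous $\cK$-valued process solves \eqref{spde} if every $M^F$ is a martingale with bracket $2K\int_0^t\int_\T u_s(1-u_s)H^2\,dx\,ds$.
\end{definition}

\subsection{Main results}

For $k\in[0,1]^n$ and $\lambda\in[0,\infty)$ define
\begin{equation}\label{K}
\mu(k)=4(d+D)\sum_{q=1}^n\sin^2(\pi k_q),\qquad g=\frac\mu2+\sqrt{d\mu+\frac{\mu^2}4},\qquad
K(\lambda)=\int_{[0,1]^n}\frac{\lambda g}{\lambda+g}\,dk,
\end{equation}
and let $K(\infty)=\int g\,dk$. The effective exchange rate and the size of the noise are
\[
\kappa_N=N\,K(\alpha_N/N),\qquad \sigma_N^2=\frac{1+\kappa_N}{N^{p-1}} .
\]
The number $\kappa_N$ is comparable to $\min(\alpha_N,N)$, and $K(\lambda)/\lambda\to1$ as $\lambda\to0$. In particular $\sigma_N$ is bounded, and $\sigma_N\to0$ if and only if $p\ge3$ or $\alpha_N=o(N)$.

\begin{theorem}[Phase diagram]\label{thm:phase}
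Assume that $\alpha_N\to\alpha\in[0,\infty]$ and that $\pi_N(0)$ converges in law in $\cK$ to $\rho_0=(v_0,u_0)$, which may be random.
\begin{itemize}
\item[(i)] If $p\ge3$ or $\alpha_N/N\to0$, then $\pi_N$ converges in law in the Skorokhod space $D([0,\infty);\cK)$ to the unique solution of \eqref{pde} starting from $\rho_0$.
\item[(ii)] If $p=2$ and $\alpha_N/N\to\lambda\in(0,\infty]$, then \eqref{spde} with $K=K(\lambda)$ has a solution starting from $\rho_0$, unique in law, and $\pi_N$ converges in law to it. If $\rho_0$ is deterministic and $0<\int u_0<1$, this solution is not deterministic on any interval $[0,t]$, $t>0$.
\end{itemize}
\end{theorem}

Every sequence $\alpha_N$ has a subsequence covered by (i) or (ii). The theorem of \cite{AMT} is case (i) with $c=0$ and $\alpha_N$ constant.

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $c=0$ and $e_N(t,F)=\la\pi_N(t)-S^{\alpha_N}_t\pi_N(0),F\ra$. There is $C=C(p,d,D)$ such that, for all $N\ge3$, $\alpha_N\ge0$, $t>0$, $F\in\cH$ and every configuration $\zeta$,
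\begin{equation}\label{upper}
\E_\zeta\big[e_N(t,F)^2\big]\le C\|F\|^2\Big((1+t)\sigma_N^2+\frac{(t+t^{-1})^2}{N^2}\Big).
\end{equation}
For $T>0$ and $F\in\Dom(A^{\alpha_N})$,
\begin{equation}\label{uppersup}
\E_\zeta\Big[\sup_{t\le T}e_N(t,F)^2\Big]\le C_T\|(1-A^{\alpha_N})F\|^2\,(\sigma_N^2+N^{-2}).
\end{equation}
The order in $N$ in \eqref{upper} is exact: for every $t>0$ and every sequence $\alpha_N$,
\begin{equation}\label{lower}
\liminf_{N\to\infty}\ \frac1{\sigma_N^2+N^{-2}}\ \sup_\zeta\sup_{\|F\|\le1}\E_\zeta\big[e_N(t,F)^2\big]>0 .
\end{equation}
\end{theorem}

For the model of \cite{AMT}, the root mean square error is thus of order $N^{-1/2}$ when $p=2$ and $N^{-1}$ when $p\ge3$. The approximation remains valid up to times $o(N)$.

To describe the fluctuations, define for $\rho=(v,u)\in\cK$ with $v\in H^1(\Lambda)$
\begin{equation}\label{Q}
Q^\alpha(\rho;F,F')=\int_{\T^n}\Big(\frac{2D}{1+\alpha}\,u(1-u)\,\nabla H\cdot\nabla H'+\frac\alpha{1+\alpha}\,\big(u+v|_{y=0}-2u\,v|_{y=0}\big)HH'\Big)dx .
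\end{equation}
For $\alpha=\infty$ this is understood as $Q^\infty(\rho;F,F')=\int2u(1-u)HH'$, which makes sense on all of $\cK$. We abbreviate $Q^\alpha(\rho;F)=Q^\alpha(\rho;F,F)$.

\begin{theorem}[Fluctuations]\label{thm:clt}
Let $c=0$, $\alpha_N\to\alpha\in[0,\infty]$ and $\sigma_N\to0$. Assume that $\pi_N(0)$ converges in probability to a deterministic $\rho_0\in\cK$, and put $\rho_s=S_s^\alpha\rho_0$. Then the field
\[
\cY_N(t,F)=\sigma_N^{-1}\big\la\pi_N(t)-\E[\pi_N(t)\mid\zeta_0],F\big\ra,\qquad t\ge0,\ F\in\cH,
\]
converges in finite-dimensional distributions to the centred Gaussian field with covariance
\[
\E\big[\cY(t,F)\cY(t',F')\big]=\int_0^{t\wedge t'}Q^\alpha\big(\rho_s;S^\alpha_{t-s}F,S^\alpha_{t'-s}F'\big)\,ds .
\]
\end{theorem}

\begin{remark}
The noise $Q^\alpha$ involves only the road components of the test functions. The field thus fluctuates at the scale $\sigma_N\gg N^{-p/2}$, entirely through the road. Theorems \ref{thm:rate} and \ref{thm:clt} are proved only for $c=0$; we do not obtain rates or fluctuations in the presence of a reaction.
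\end{remark}

\subsection{The steps of the proofs and organisation of the paper}

Section \ref{s:mart} compares the one-particle semigroup with $S_t^\alpha$, bounds the martingales and proves tightness. Section \ref{s:limit} identifies the limit points. Its main ingredient is a replacement lemma for the noise on the road, which holds for all $\alpha_N$ and produces the function $K$. Section \ref{s:uniq} proves uniqueness and completes the proof of Theorem \ref{thm:phase}. Section \ref{s:rate} proves Theorems \ref{thm:rate} and \ref{thm:clt}. The semigroup comparison and the replacement lemmas are proved in the Appendix.

\section{Martingales and tightness}\label{s:mart}

\subsection{The one-particle semigroup}

An ancestral line is a random walk on $V_N$. It crosses edges at rate $dN^2$ or $DN^2$, jumps from $(i,1)$ to $(i,0)$ at rate $N\alpha_N$ and back at rate $\alpha_N$, and is killed at rate $1$ in the top layer. Let $B_N$ be its generator, $P_t=e^{tB_N}$ and $R_N=(1-B_N)^{-1}$. The operator $B_N$ is symmetric for $\la\cdot,\cdot\ra_N$, and its form is
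\begin{multline*}
\cE_N(\varphi)=\frac{dN^2}{N^p}\sum_{\text{field edges}}(\nabla\varphi)^2+\frac{DN^2}{N^n}\sum_{\text{road edges}}(\nabla\varphi)^2\\
+\frac{\alpha_N}{N^n}\sum_i\big(\varphi(i,1)-\varphi(i,0)\big)^2+\frac1{N^p}\sum_i\varphi(i,N-1)^2,
\end{multline*}
where $\nabla\varphi$ is the difference along the edge.

\begin{proposition}[Comparison of semigroups]\label{prop:comp}
Let $\alpha\in[0,\infty]$ and $\eps_N=N^{-1}+\big|\frac1{1+\alpha_N}-\frac1{1+\alpha}\big|$. In operator norm on $\cH$, for all $t>0$,
\begin{gather*}
\|JR_NJ^*-R^\alpha\|\le C\eps_N,\qquad \|JP_tJ^*-S_t^\alpha\|\le C(t+t^{-1})\eps_N,\\
\|(JP_tJ^*-S^\alpha_t)R^\alpha\|\le Ce^t\eps_N .
\end{gather*}
\end{proposition}

The proof is in Appendix \ref{a:comp}. When $c=0$, the mean $\bar\zeta_t=\E_\zeta\zeta_t$ equals $b+P_t(\zeta-b)$. Since $S_t^\alpha\one=\one$ and $\|Jb-b\one\|\le C/N$, we have in $\cH$
\begin{equation}\label{mean}
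J\bar\zeta_t-S_t^\alpha J\zeta=(JP_tJ^*-S^\alpha_t)J(\zeta-b)+O(1/N).
\end{equation}

The height of the walk is a Markov chain on its own. Given the height, the horizontal coordinate is a simple random walk on $\T_N^n$ run for a time at least $\min(d,D)N^2t$. The usual bound for that walk gives
\begin{equation}\label{kernel}
P_t\big(z,(i,0)\big)\le C\gamma_N(t),\qquad \gamma_N(t)=\big(N^{-1}+(1+N^2t)^{-1/2}\big)^n .
\end{equation}

Suppose now that $\alpha_N\to\alpha$. Separating variables gives an orthonormal basis of eigenfunctions of $A^\alpha$, each with a single real trigonometric mode in $x$. They are smooth, because they solve an ordinary differential equation in $y$. Their linear span $\cD$ is a core for $A^\alpha$, so it suffices to check Definition \ref{def} on $\cD$. For $F=(G,H)\in\cD$ we set
\[
F_N=R_NJ^*(1-A^\alpha)F .
\]

\begin{lemma}[Corrected test functions]\label{lem:test}
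We have $JF_N\to F$ and $JB_NF_N\to A^\alpha F$ in $\cH$. The sequences $\cE_N(F_N)$ and $\|F_N\|_\infty$ are bounded. Uniformly in $i$,
\[
F_N(i,0)-H(i/N)\to0,\qquad N\big(F_N(i+e_q,0)-F_N(i,0)\big)-\partial_qH(i/N)\to0 .
\]
\end{lemma}

\begin{proof}
The first limit follows from Proposition \ref{prop:comp}. The second follows from the identity $B_NF_N=F_N-J^*(1-A^\alpha)F$, since $JJ^*$ tends strongly to the identity. Hence $\cE_N(F_N)=-\la F_N,B_NF_N\ra_N$ is bounded. The bound on $\|F_N\|_\infty$ holds because $R_N$ contracts the supremum norm. Finally, $R_N$ commutes with horizontal translations. So $F_N(\cdot,0)$ is a trigonometric polynomial in $i/N$ with frequencies in a fixed finite set, and convergence in $L^2$ forces its coefficients to converge to those of $H$.
\end{proof}

\subsection{Martingales}

For $\varphi:V_N\to\R$, Dynkin's formula gives the martingale
\begin{equation}\label{dynkin}
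M^N_t(\varphi)=\la\zeta_t-\zeta_0,\varphi\ra_N-\int_0^t\Big(\la\zeta_s-b,B_N\varphi\ra_N+N^{-p}\sum_{z+\mathsf B\subset\Lambda_N}\hat c(\tau_z\zeta_s)\varphi(z)\Big)ds .
\end{equation}
Its predictable bracket is $\int_0^t\Gamma_N(\varphi)(\zeta_s)\,ds$, where $\Gamma_N(\varphi)$ is the sum over all moves of the rate times the squared jump of $\la\zeta,\varphi\ra_N$. Put $\psi_i=(\zeta(i,1)-\zeta(i,0))^2$. The moves that change the road contribute
\begin{multline}\label{gammaroad}
\Gamma_N^\road(\varphi)=N^{-2n}\sum_i\Big[\alpha_N\psi_i\,\varphi(i,0)^2\\
+DN^2\sum_{q=1}^n\big(\zeta(i+e_q,0)-\zeta(i,0)\big)^2\big(\varphi(i+e_q,0)-\varphi(i,0)\big)^2\Big],
\end{multline}
and the other moves satisfy
\begin{equation}\label{gammarest}
0\le\Gamma_N(\varphi)-\Gamma_N^\road(\varphi)\le N^{-p}\big(\cE_N(\varphi)+\|c\|_\infty\|\varphi\|_N^2\big)+\alpha_NN^{-n-p}\sum_i\psi_i\,\varphi(i,1)^2 .
\end{equation}

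The effect of a large $\alpha_N$ saturates, for the following reason. The two exchange moves at $i$ reset $\psi_i$ to $0$, while the other moves affect $\psi_i$ at total rate at most $CN^2$. Hence $\frac d{dt}\E\psi_i\le-N\alpha_N\E\psi_i+CN^2$. Since also $\psi_i\le1$,
\begin{equation}\label{beta}
\alpha_N\E_\zeta\psi_i(t)\le\beta_N(t):=C\kappa_N+\alpha_Ne^{-N\alpha_Nt},\qquad \int_0^t\beta_N(s)\,ds\le C\kappa_Nt+\frac1N .
\end{equation}
Inserting this in \eqref{gammaroad} and \eqref{gammarest}, we obtain
\begin{equation}\label{gammabound}
\E_\zeta\,\Gamma_N(\varphi)(\zeta_t)\le N^{-n}\Big(2\cE_N(\varphi)+\big(\beta_N(t)+\|c\|_\infty\big)\|\varphi\|_N^2\Big).
\end{equation}
In particular, for $F\in\cD$,
\begin{equation}\label{bracket}
\sup_\zeta\E_\zeta\int_0^t\Gamma_N(F_N)(\zeta_s)\,ds\le C\sigma_N^2\,(t+1/N).
\end{equation}

\begin{lemma}[Variances]\label{lem:var}
Let $c=0$ and let $\zeta_0$ be deterministic. For all $\varphi$ and $t\ge0$,
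\begin{equation}\label{var}
\Var\la\zeta_t,\varphi\ra_N\le C(1+t)\sigma_N^2\|\varphi\|_N^2 .
\end{equation}
For every probability vector $a$ on $\T_N^n$ and every $t\le1$,
\begin{equation}\label{block}
\Var\Big(\sum_ia(i)\zeta_t(i,0)\Big)\le C\Big(\sum_ia(i)^2+\sigma_N^2\sqrt t+\frac{\log N}N\Big).
\end{equation}
\end{lemma}

\begin{proof}
The process $s\mapsto\la\zeta_s-b,P_{t-s}\varphi\ra_N$ is a martingale with bracket $\int\Gamma_N(P_{t-s}\varphi)(\zeta_s)\,ds$. Also $2\int_0^t\cE_N(P_s\varphi)\,ds\le\|\varphi\|_N^2$. By \eqref{beta} and \eqref{gammabound},
\[
\Var\la\zeta_t,\varphi\ra_N\le2N^{-n}\|\varphi\|_N^2+C\kappa_NN^{-n}\int_0^t\|P_s\varphi\|_N^2\,ds .
\]
This gives \eqref{var}. For \eqref{block}, take $\varphi=N^na$ on the road and $\varphi=0$ in the field. Then $N^{-n}\|\varphi\|_N^2=\sum a(i)^2$, and by \eqref{kernel}
\[
N^{-n}\|P_s\varphi\|_N^2=\sum_{i,i'}a(i)a(i')P_{2s}\big((i,0),(i',0)\big)\le C\gamma_N(s).
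\]
If $n=1$, then $\kappa_N\int_0^t\gamma_N\le3\sigma_N^2\sqrt t$. If $n\ge2$, then $\int_0^1\gamma_N\le CN^{-2}\log N$, and $\kappa_N\le CN$.
\end{proof}

\subsection{Tightness}

\begin{proposition}[Tightness]\label{prop:tight}
If $\alpha_N\to\alpha\in[0,\infty]$, the laws of $\pi_N$ are tight in $D([0,\infty);\cK)$, and their limit points are carried by continuous paths.
\end{proposition}

\begin{proof}
Since $\cK$ is compact, it suffices to consider $\la\pi_N,F\ra$ for $F\in\cD$. By Lemma \ref{lem:test}, this process is uniformly close to $\la\zeta_t,F_N\ra_N$, whose drift in \eqref{dynkin} is bounded. The martingale part satisfies Aldous' criterion, by \eqref{bracket} and the strong Markov property. The jumps are $O(N^{-n})$.
\end{proof}

\section{Characterization of the limit points}\label{s:limit}

\subsection{Replacement lemmas}

The first lemma handles the reaction. Let $\zeta^{\eps N}(z)$ be the average of $\zeta$ over the cube of radius $\eps N$ centred at $z$.

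\begin{lemma}[Replacement in the field]\label{lem:field}
For every $t>0$ and every continuous $G$ with compact support in $\Lambda$,
\[
\lim_{\eps\to0}\limsup_{N\to\infty}\sup_\zeta\E_\zeta\Big|\int_0^tN^{-p}\sum_{z\in\Lambda_N}G(z/N)\big[\hat c(\tau_z\zeta_s)-f(\zeta_s^{\eps N}(z))\big]ds\Big|=0 .
\]
\end{lemma}

The second lemma handles the noise.

\begin{lemma}[Replacement on the road]\label{lem:road}
Assume that $\alpha_N\to\alpha\in[0,\infty]$ and $\alpha_N/N\to\lambda\in[0,\infty]$. Let $\sigma=\lim\sigma_N$ and $\omega(t)=\sigma t^{1/4}+\|c\|_\infty t$. For $F\in\cD$ and $t\le1$,
\[
\limsup_{N\to\infty}\sup_\zeta\Big|\sigma_N^{-2}\,\E_\zeta\int_0^t\Gamma_N(F_N)(\zeta_s)\,ds-\int_0^tQ^\alpha(S_s^\alpha J\zeta;F)\,ds\Big|\le Ct\,\omega(t).
\]
\end{lemma}

The proofs are in Appendices \ref{a:field} and \ref{a:road}. We shall use that the map
\begin{equation}\label{Qcont}
\rho\longmapsto\int_0^tQ^\alpha(S^\alpha_s\rho;F)\,ds\quad\text{is continuous on }\cK .
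\end{equation}
This holds because $S^\alpha_s$ is compact into $H^1\times H^1$ and the integrand is bounded.

\subsection{The limit points solve the macroscopic equations}

\begin{proposition}[Identification of the limit]\label{prop:ident}
Let $\rho$ be a limit in law of a subsequence of $\pi_N$. In case (i) of Theorem \ref{thm:phase}, $\rho$ almost surely solves \eqref{pde}. In case (ii), $\rho$ solves \eqref{spde} with $K=K(\lambda)$.
\end{proposition}

\begin{proof}
Fix $F=(G,H)\in\cD$ and take $\varphi=F_N$ in \eqref{dynkin}. By Lemma \ref{lem:test} and $\la\one,A^\alpha F\ra=0$, the linear terms converge to those of $M^F_t$.

In the reaction term we may replace $F_N(z)$ by $G(z/N)$, and then $G$ by a continuous compactly supported function that is close to it in $L^1$. By Lemma \ref{lem:field}, the result is close to $\int_0^t\int_\Lambda Gf(v_s^\eps)\,ds$ evaluated on $\pi_N$, where $v^\eps$ denotes the local average of $v$ at scale $\eps$. This is a continuous functional of the path, and $v^\eps\to v$ almost everywhere as $\eps\to0$. Hence $(\pi_N,M^N(F_N))$ converges to $(\rho,M^F)$ in finite-dimensional distributions.

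In case (i), \eqref{bracket} and $\sigma_N\to0$ give $M^F=0$.

In case (ii), we have $\alpha=\infty$ and $\sigma_N^2\to K=K(\lambda)$. We write $S=S^\infty$. The variables $M^N_t(F_N)$ are bounded uniformly in $N$, so $M^F$ is a martingale. Let $t_0<t$, and let $\Phi$ be a continuous function, bounded by $1$, of the values of the path at finitely many times up to $t_0$. Cut $[t_0,t]$ into intervals $[t_l,t_{l+1}]$ of equal length $\delta\le1$. We apply the Markov property at each $t_l$, then Lemma \ref{lem:road} and \eqref{Qcont}. This gives
\begin{equation}\label{qv}
\E\big[\Phi\,((M^F_t)^2-(M^F_{t_0})^2)\big]=K\sum_l\E\Big[\Phi\int_0^\delta Q^\infty(S_s\rho_{t_l};F)\,ds\Big]+O(\delta^{1/4}).
\end{equation}

It remains to replace $S_s\rho_{t_l}$ by $\rho_{t_l+s}$. Let $I\subset\T$ be an interval and $0<s\le1$. Use \eqref{coupling}, then \eqref{block} with $a$ uniform on the sites of $NI$, and then \eqref{mean}. We get, uniformly in $\zeta$,
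\[
\E_\zeta\Big|\frac1{|I|}\int_I\big(\pi_N(s)-S_sJ\zeta\big)^\road\Big|\le Cs^{1/4}+o(1),
\]
with $C$ independent of $I$. By the Markov property, the limit satisfies the same bound for $\rho_{t_l+s}-S_s\rho_{t_l}$. We integrate over the position of $I$ and let $|I|\to0$, which gives
\[
\E\big\|(\rho_{t_l+s}-S_s\rho_{t_l})^\road\big\|_{L^1(\T)}\le Cs^{1/4}.
\]
The function $Q^\infty(\cdot\,;F)$ is Lipschitz in $u\in L^1(\T)$. So the right side of \eqref{qv} tends to $K\,\E[\Phi\int_{t_0}^tQ^\infty(\rho_s;F)\,ds]$ as $\delta\to0$. This identifies the bracket of $M^F$.
\end{proof}

\section{Uniqueness of the solution}\label{s:uniq}

Testing \eqref{pde} against the eigenfunctions of $A^\alpha$ gives
\begin{equation}\label{mild}
\rho_t=S_t^\alpha\rho_0+\int_0^tS^\alpha_{t-s}(f(v_s),0)\,ds .
\end{equation}
Since $f$ is Lipschitz on $[0,1]$, Gronwall's lemma gives uniqueness for \eqref{pde}. We turn to the stochastic equation.

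\begin{proposition}[Uniqueness in law]\label{prop:uniq}
Let $p=2$, $\lambda\in(0,\infty]$ and $K=K(\lambda)$. Two solutions of \eqref{spde} with the same initial law have the same law.
\end{proposition}

\begin{proof}
By the usual conditioning argument \cite[Theorem 4.4.2]{EK}, it suffices to prove that the laws at each fixed time agree. Write $S=S^\infty$, and let $r\ge1$ bound the degree of $f$.

\emph{Step 1: an inequality for moments.} For $\varphi$ supported on the road, \eqref{kernel} gives
\[
|P_t\varphi|^2\le P_t(\varphi^2)\le CN\gamma_N(t)\|\varphi\|_N^2 .
\]
By Proposition \ref{prop:comp}, it follows that $\|S_t(0,h)\|_\infty\le Ct^{-1/4}\|h\|_{L^2}$ for $t\le1$. By duality,
\begin{equation}\label{smoothing}
\|(S_tF)^\road\|_{L^2(\T)}\le Ct^{-1/4}\|F\|_{L^1},\qquad t\le1 .
\end{equation}

For a finite signed measure $\nu$ on $\cK$, let
\[
[\nu]_m=\sup\Big\{\Big|\int\prod_{a=1}^k\la\rho,F_a\ra\,\nu(d\rho)\Big|:\ 0\le k\le m,\ F_a\in\cH,\ \|F_a\|_{L^1}\le1\Big\}.
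\]
If $[\nu]_m=0$ for all $m$, then $\nu=0$ by the Stone--Weierstrass theorem. A power $u^l$ is a bounded almost everywhere limit of $l$-th powers of local averages of $u$. Therefore, for $\|F_a\|_{L^1}\le1$,
\begin{equation}\label{diag}
\Big|\int\Big(\int_\T\phi\,u^l\Big)\prod_{a=1}^k\la\rho,F_a\ra\,\nu(d\rho)\Big|\le\|\phi\|_{L^1}[\nu]_{k+l}.
\end{equation}
The same holds with $\int_\Lambda\phi\,v^l$ in place of $\int_\T\phi\,u^l$.

Let $\rho$ be a solution, and put $F_a^s=(G_a^s,H_a^s)=S_{t-s}F_a$. It\^o's formula gives, for $F_a\in\cD$ and then by density for $F_a\in\cH$,
\begin{align*}
\E\prod_a\la\rho_t,F_a\ra={}&\E\prod_a\la\rho_0,S_tF_a\ra
+\sum_a\int_0^t\E\Big[\Big(\int_\Lambda f(v_s)G_a^s\Big)\prod_{a'\ne a}\la\rho_s,F^s_{a'}\ra\Big]ds\\
&+2K\sum_{a<a'}\int_0^t\E\Big[\Big(\int_\T u_s(1-u_s)H_a^sH_{a'}^s\Big)\prod_{a''\ne a,a'}\la\rho_s,F^s_{a''}\ra\Big]ds .
\end{align*}
Let $\nu_t$ be a finite linear combination of time-$t$ laws of solutions, each with reaction either $f$ or $0$. Let $\nu_t^f$ be the part of this combination with reaction $f$. By \eqref{smoothing}, \eqref{diag} and the $L^1$ contraction property of $S$, there is $C_0\ge1$, independent of $m$, such that for $t\le1$
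\[
[\nu_t]_m\le[\nu_0]_m+C_0m^2\int_0^t\frac{[\nu_s]_m}{\sqrt{t-s}}\,ds+C_0m\int_0^t[\nu_s^f]_{m+r}\,ds .
\]
For $t\le\delta_m:=(4C_0m^2)^{-2}$, the middle term can be absorbed:
\begin{equation}\label{short}
\sup_{s\le t}[\nu_s]_m\le2[\nu_0]_m+2C_0m\int_0^t[\nu^f_s]_{m+r}\,ds .
\end{equation}

\emph{Step 2: the case $f=0$.} Let $\nu_t$ be the difference of the laws of two solutions with $\nu_0=0$. Iterating \eqref{short} in time gives $[\nu_t]_m=0$ for all $t$ and $m$. So uniqueness holds, and by Propositions \ref{prop:tight} and \ref{prop:ident} the particle system with $c=0$ converges to the solution.

\emph{Step 3: a contraction property for $f=0$.} We claim that for any two initial laws the solutions exist, and that the difference $\nu_t$ of their laws satisfies
\begin{equation}\label{contraction}
[\nu_t]_m\le[\nu_0]_m .
\end{equation}
Draw $\rho_0$ from one of the two laws. Given $\rho_0$, let the $\zeta_0(z)$ be independent Bernoulli variables whose means are the averages of $\rho_0$ over the cells. Then $\pi_N(0)$ converges in law to $\rho_0$, and Step 2 provides the solution.

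For a set $U$ of at most $m$ sites, the two expectations of $\prod_{z\in U}\zeta_0(z)$ differ by at most $[\nu_0]_m$. Following the ancestral lines, a product of at most $m$ variables $\zeta_t(z)$ equals $\chi\prod_{z\in U}\zeta_0(z)$. Here $\chi\in\{0,1\}$ is a product of reservoir variables, $|U|\le m$, and $(\chi,U)$ is independent of $\zeta_0$. So the two expectations of such a product also differ by at most $[\nu_0]_m$. Finally, $\la J\zeta,F\ra=\sum_zw_z\zeta(z)$ with $\sum_z|w_z|\le\|F\|_{L^1}$. Letting $N\to\infty$ proves \eqref{contraction}.

\emph{Step 4: general $f$.} Let $\Delta_t$ be the difference of the laws of two solutions, with $\Delta_0=0$. Fix $t_0$. Let $\tilde\Delta_t$ be the difference of the laws of the two solutions without reaction that start from the two laws at time $t_0$. Apply \eqref{short} to $\nu_t=\Delta_{t_0+t}-\tilde\Delta_t$, and \eqref{contraction} to $\tilde\Delta$. For $t\le\delta_m$ we get
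\[
[\Delta_{t_0+t}]_m\le[\Delta_{t_0}]_m+2C_0m\int_{t_0}^{t_0+t}[\Delta_s]_{m+r}\,ds .
\]
Summing over consecutive intervals gives $[\Delta_t]_m\le2C_0m\int_0^t[\Delta_s]_{m+r}\,ds$ for all $t$ and $m$. Since $[\Delta_s]_m\le2$, iterating $k$ times yields
\[
[\Delta_t]_m\le2\,(2C_0t)^k\,\frac{m(m+r)\cdots(m+(k-1)r)}{k!}.
\]
The right side tends to $0$ as $k\to\infty$ if $2C_0rt<1$. Thus $\Delta_t=0$ on a time interval of fixed length, and we conclude by restarting.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
The convergence follows from Propositions \ref{prop:tight} and \ref{prop:ident} and from uniqueness. For the last assertion we show that
\begin{equation}\label{nondeg}
\E\big[(M_t^\one)^2\big]=2K\,\E\int_0^t\!\int_\T u_s(1-u_s)\,dx\,ds>0\qquad\text{for all }t>0 .
\end{equation}
Suppose not. Then $u\in\{0,1\}$ almost everywhere on $[0,t]\times\T$, so all the $M^F$ vanish on $[0,t]$ and \eqref{mild} holds there. Hence $u_s\in H^1(\T)$ for $0<s\le t$, and so $\int u_s\in\{0,1\}$ for almost every such $s$. This contradicts the continuity of $s\mapsto\int u_s$ at $s=0$. A deterministic solution would have $M^\one=0$, which \eqref{nondeg} excludes.
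\end{proof}

\section{Rate of convergence and fluctuations}\label{s:rate}

In this section $c=0$, and $\bar\zeta_t=\E[\zeta_t\mid\zeta_0]$. Subtracting from \eqref{dynkin} its conditional mean gives
\begin{equation}\label{centred}
\la\zeta_t-\bar\zeta_t,\varphi\ra_N=\int_0^t\la\zeta_s-\bar\zeta_s,B_N\varphi\ra_N\,ds+M^N_t(\varphi).
\end{equation}

\subsection{The upper bounds}

\begin{proof}[Proof of \eqref{upper} and \eqref{uppersup}]
We use Proposition \ref{prop:comp} with $\alpha=\alpha_N$, so that $\eps_N=1/N$. Write
\[
e_N(t,F)=\la\zeta_t-\bar\zeta_t,J^*F\ra_N+\la J\bar\zeta_t-S_t^{\alpha_N}J\zeta_0,F\ra .
\]
The first term is bounded by \eqref{var}. The second is at most $C(t+t^{-1})\|F\|/N$ by \eqref{mean}. This proves \eqref{upper}.

For \eqref{uppersup}, let $F=R^{\alpha_N}\Phi$ with $\|\Phi\|=1$. By \eqref{mean} and the last bound in Proposition \ref{prop:comp}, the second term is at most $C_T/N$ for all $t\le T$. In the first term we replace $J^*F$ by $\varphi=R_NJ^*\Phi$, at a cost $C/N$. The quantities $\|\varphi\|_N$, $\|B_N\varphi\|_N$ and $\cE_N(\varphi)$ are at most $1$. In \eqref{centred} we bound the integral by \eqref{var}, and the martingale by Doob's inequality and \eqref{gammabound}. Each contributes at most $C_T\sigma_N^2$.
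\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
The announced limit does not depend on $\lambda$. By passing to subsequences, we may therefore assume that $\alpha_N/N\to\lambda\in[0,\infty]$. Lemma \ref{lem:road} then holds with $\omega=0$.

Fix $F\in\cD$ and $t>0$. Cut $[0,t]$ into intervals $[t_l,t_{l+1}]$ of equal length $\delta\le1$, and let
\[
Z_l=\sigma_N^{-2}\int_{t_l}^{t_{l+1}}\Gamma_N(F_N)(\zeta_s)\,ds .
\]
Let $Z_l'$ be the conditional expectation of $Z_l$ given the past up to time $t_l$. By Lemma \ref{lem:road}, \eqref{Qcont} and Theorem \ref{thm:phase}(i), $Z_l'$ converges in probability to $\int_{t_l}^{t_{l+1}}Q^\alpha(\rho_s;F)\,ds$. By the Markov property and \eqref{bracket},
\[
\E Z_l^2\le2\Big(\sup_\zeta\E_\zeta Z_0\Big)^2\le C(\delta+1/N)^2 .
\]
The variables $Z_l-Z_l'$ are orthogonal, so $\limsup_N\E(\sum_l(Z_l-Z_l'))^2\le Ct\delta$. Since $\delta$ is arbitrary, the bracket of $\sigma_N^{-1}M^N(F_N)$ at time $t$ converges in probability to $\int_0^tQ^\alpha(\rho_s;F)\,ds$. Polarization gives the mixed brackets.

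The jumps of $\sigma_N^{-1}M^N(F_N)$ are $O(N^{-n/2})$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, these martingales converge jointly to continuous centred Gaussian martingales $W^F$ with brackets $\int_0^tQ^\alpha(\rho_s;F,F')\,ds$.

Now let $F\in\cD$ satisfy $A^\alpha F=-\theta F$, and put $Y_t=\sigma_N^{-1}\la\zeta_t-\bar\zeta_t,F_N\ra_N$. By Lemma \ref{lem:test}, $\|B_NF_N+\theta F_N\|_N\to0$. So \eqref{centred} and \eqref{var} give
\[
Y_t=-\theta\int_0^tY_s\,ds+\sigma_N^{-1}M^N_t(F_N)+o(1),
\]
where the error tends to $0$ in probability, locally uniformly in $t$. Hence $Y_t$ converges to $\int_0^te^{-\theta(t-s)}dW_s^F$, jointly over finitely many eigenfunctions and times. By \eqref{var}, $Y_t-\cY_N(t,F)\to0$ in $L^2$. This proves the theorem for test functions in $\cD$.

Finally, $\E\,\cY_N(t,F)^2\le C(1+t)\|F\|^2$ by \eqref{var}. The limiting variance obeys the same bound, because $Q^\alpha(\rho;F)\le C(\cE^\alpha(F)+\|F\|^2)$. The result extends to $\cH$ by density.
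\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of \eqref{lower}]
We treat the terms $N^{-2}$ and $\sigma_N^2$ separately.

Start from the constant configuration $a\in\{0,1\}$, chosen so that $|a-b|\ge1/2$. Then $\bar\zeta_t-a=(b-a)(1-P_t1)$. The killing rate is at most $1$, so $P_s1\ge e^{-s}$ and
\[
\la1-P_t1,1\ra_N=\int_0^tN^{-p}\sum_iP_s1(i,N-1)\,ds\ge\frac{1-e^{-t}}N .
\]
Since $S_t^{\alpha_N}$ conserves mass, $|\E\,e_N(t,\one)|\ge(1-e^{-t})/(2N)$.

For the other term, every subsequence has a further subsequence along which $\alpha_N\to\alpha$ and $\alpha_N/N\to\lambda$ in $[0,\infty]$. Choose deterministic initial configurations with $\pi_N(0)\to\frac12\one$. The mean square error is at least the variance.

If $\sigma_N\to0$, take $F=(0,\cos2\pi x_1)$. Then $(S^\alpha_sF)^\road$ is a nonzero multiple of $\cos2\pi x_1$, because $\la S_s^\alpha F,F\ra>0$. Theorem \ref{thm:clt} and Fatou's lemma give
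\[
\liminf_N\sigma_N^{-2}\Var\la\pi_N(t),F\ra\ge\int_0^tQ^\alpha\big(\tfrac12\one;S_s^\alpha F\big)\,ds>0 .
\]
Otherwise we are in case (ii) of Theorem \ref{thm:phase}. Then $\Var\la\pi_N(t),\one\ra\to\E[(M_t^\one)^2]$, which is positive by \eqref{nondeg}, while $\sigma_N$ is bounded.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of the comparison of semigroups}\label{a:comp}

Fix $\Phi\in\cH$ with $\|\Phi\|=1$.

\emph{Step 1: horizontal regularity.} Let $F=(G,H)=R^\alpha\Phi$. The resolvent commutes with horizontal translations. So the horizontal Fourier components, indexed by $k\in\Z^n$, satisfy
\[
\|F_k\|^2+\cE^\alpha(F_k)\le\|\Phi_k\|\,\|F_k\|,\qquad \cE^\alpha(F_k)\ge4\pi^2\min(d,D)|k|^2\|F_k\|^2 .
\]
Hence $|k|^2\|F_k\|\le C\|\Phi_k\|$ and $|k|^2\cE^\alpha(F_k)\le C\|\Phi_k\|^2$. Summing over $k$ gives, uniformly in $\alpha$,
\begin{equation}\label{reg}
\|G\|_{H^1}+\|\nabla_xG\|_{H^1}+\|H\|_{H^2}\le C .
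\end{equation}

\emph{Step 2: dependence on $\alpha$.} Write $\{F\}=G|_{y=0}-H$. For finite $\alpha$, the equation on the road reads $\alpha\{F\}=(1-D\Delta_x)H-\Phi^\road$. With \eqref{reg} and the trace theorem, this gives $(1+\alpha)\|\{F\}\|_{L^2}\le C$. Let $F'=R^{\alpha'}\Phi$, with $\alpha'$ finite. Testing each of the two equations against the other solution gives
\[
\la\Phi,(R^\alpha-R^{\alpha'})\Phi\ra=(\alpha'-\alpha)\int\{F\}\{F'\}.
\]
The operators are self-adjoint, so $\|R^\alpha-R^{\alpha'}\|\le C\big|\frac1{1+\alpha}-\frac1{1+\alpha'}\big|$.

As $\alpha'\to\infty$, $F'$ stays bounded in $H^1\times H^1$ and $\{F'\}\to0$. Any weak limit solves the variational equation that defines $R^\infty\Phi$. So the bound extends to $\alpha'=\infty$.

\emph{Step 3: the resolvents for $\alpha=\alpha_N$.} We compare the variational formulas
\begin{align*}
\la\Phi,R^\alpha\Phi\ra&=\sup_F\big(2\la\Phi,F\ra-\|F\|^2-\cE^\alpha(F)\big),\\
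\la\Phi,JR_NJ^*\Phi\ra&=\sup_\varphi\big(2\la\Phi,J\varphi\ra-\|J\varphi\|^2-\cE_N(\varphi)\big).
\end{align*}
In each formula the maximizer has norm and energy at most $1$.

Let $\varphi$ be the discrete maximizer. Let $F$ be the multilinear interpolation of the values $\varphi(z)$ placed at the centres of the cells, taken constant in $y$ in the lowest and highest half-cells. At each point, every partial derivative of $F$ is zero or a convex combination of difference quotients of $\varphi$. Likewise, $\{F\}$ is a convex combination of the differences $\varphi(i,1)-\varphi(i,0)$. Jensen's inequality gives $\cE^\alpha(F)\le(1+C/N)\cE_N(\varphi)$ and $\|F-J\varphi\|\le C/N$. So the first supremum is at least the second minus $C/N$.

Conversely, let $F=R^\alpha\Phi$ and $y_j=\frac{j-1}{N-1}$. Let $\varphi(i,0)$ be the mean of $H$ over $\square_i$. For $j\ge1$, let $\varphi(i,j)$ be the mean of $G(\cdot,y_j)$ over $\square_i$. Poincar\'e's inequality gives $\|J\varphi-F\|\le C/N$.

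By Jensen's inequality, the road edges, the vertical field edges and the exchange term of $\cE_N(\varphi)$ are each at most $1+C/N$ times their counterparts in $\cE^\alpha(F)$. For the exchange term we use that $y_1=0$. The horizontal field edges contribute at most
\[
\frac dN\sum_{j=1}^{N-1}\|\nabla_xG(\cdot,y_j)\|_{L^2(\T^n)}^2\le d\,\|\nabla_xG\|_{L^2}^2+\frac CN\|\nabla_xG\|_{L^2}\|\partial_y\nabla_xG\|_{L^2}.
\]
The killing term is at most $N^{-1}\|G(\cdot,y_{N-1})\|^2_{L^2}$. By \eqref{reg}, $\cE_N(\varphi)\le\cE^\alpha(F)+C/N$. So the second supremum is at least the first minus $C/N$. Together with Step 2, this proves the first bound of the proposition.

\emph{Step 4: the semigroups.} Let $\chi\in C^1(\R)$ be such that $\chi'$ is a constant plus an element of $H^1(\R)$. Then $\chi'(x)=a+\int e^{i\xi x}w(\xi)\,d\xi$ with $w\in L^1$. For bounded self-adjoint $X$ and $X'$ we have $\|e^{i\xi X}-e^{i\xi X'}\|\le|\xi|\,\|X-X'\|$. Hence
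\[
\|\chi(X)-\chi(X')\|\le(|a|+\|w\|_{L^1})\|X-X'\| .
\]
This applies to $\chi_1(x)=e^{-1/|x|}$ and $\chi_2(x)=xe^{-1/|x|}$, both extended by $0$ at $x=0$. Now
\[
e^{-t}S_t^\alpha=\chi_1(R^\alpha/t),\qquad e^{-t}S_t^\alpha R^\alpha=t\chi_2(R^\alpha/t),
\]
and the same identities hold for $JP_tJ^*$ and $JR_NJ^*$. With the first bound, this gives the third bound, and also the second bound for $t\le1$. For $t>1$, write $t=k\tau$ with $k\in\mathbb N$ and $\tau\in[1/2,1]$, and telescope the difference of the $k$-th powers. \qed

\subsection{Proof of the replacement lemma in the field}\label{a:field}

For the symmetric exclusion process on the torus $\T_N^p$, with swaps at rate $dN^2$, the statement of Lemma \ref{lem:field} is known. Indeed, by the superexponential estimate \cite{KOV}, \cite[Chapter 10, Theorem 3.1]{KL}, the probability that the time integral exceeds a given positive number in absolute value satisfies
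\[
\limsup_{\eps\to0}\limsup_{N\to\infty}N^{-p}\log\PP=-\infty
\]
when the initial law is uniform. Each configuration has mass $2^{-N^p}$ under that law. So the probability tends to $0$ uniformly in the initial configuration, and the integral is bounded.

Identify $V_N$ with $\T_N^p$. Run the torus process from the same configuration as $\zeta$, with the same clocks on the field edges. The two processes agree at $(z,s)$ unless the ancestral line meets a reaction clock or reaches one of the layers $1$ and $N-1$. Let $z/N$ lie in a fixed compact neighbourhood of the support of $G$ inside $\Lambda$. By Doob's inequality, this exceptional event has probability at most $C\delta$ for $s\le\delta$.

The function $\hat c$ is local and $f$ is Lipschitz. So, over a time interval of length $\delta$, the integrals for the two processes differ by at most $C\delta^2$ in $L^1$, uniformly in small $\eps$. Cut $[0,t]$ into intervals of length $\delta$ and use the Markov property. The upper limit in the lemma is then at most $Ct\delta$, and $\delta$ is arbitrary. \qed

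\subsection{Proof of the replacement lemma on the road}\label{a:road}

By compactness of $\cK$ and \eqref{Qcont}, we may work along a sequence of initial configurations with $J\zeta_0\to\rho_0$ in $\cK$, and we may extract subsequences. In this proof we write $(v_s,u_s)=S_s^\alpha\rho_0$.

For a Lipschitz function $h$ on $\T^n$, and for $w\in\Z^n$ and $j\ge0$, set
\[
\Psi_N(w,j)=\int_0^tN^{-n}\sum_ih(i/N)\,\E\big(\zeta_s(i,0)-\zeta_s(i+w,j)\big)^2ds .
\]
Define also
\[
\bar\Psi_0=\int_0^t\!\!\int_{\T^n}2u_s(1-u_s)h,\qquad
\bar\Psi_j=\int_0^t\!\!\int_{\T^n}\big(u_s+v_s|_{y=0}-2u_sv_s|_{y=0}\big)h\quad(j\ge1).
\]
We shall prove that
\begin{align}
\Psi_N(e_q,0)&=\bar\Psi_0+O(t\omega(t))+o(1),\label{goal1}\\
\alpha_N\Psi_N(0,1)&=\kappa_N\big(\bar\Psi_1+O(t\omega(t))+o(1)\big).\label{goal2}
\end{align}
These imply the lemma. Indeed, by \eqref{gammarest}, \eqref{beta} and Lemma \ref{lem:test}, the moves in the field contribute $O(\sigma_N^2/N)$. In \eqref{gammaroad}, the same estimates allow us to replace $F_N$ by $H$. We then apply \eqref{goal1} with $h=(\partial_qH)^2$ and \eqref{goal2} with $h=H^2$, divide by $1+\kappa_N$, and use that $\kappa_N\to\alpha$.

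Put
\[
\Theta_N(w)=\frac{\alpha_N}N\big(\Psi_N(w,1)-\Psi_N(w,0)\big).
\]
The two squares compared here differ by at most $\psi_{i+w}$, so $\Theta_N$ is bounded by \eqref{beta}. Along a subsequence, $\Psi_N$ and $\Theta_N$ converge pointwise to bounded functions $\Psi$ and $\Theta$. Note that $\Psi(0,0)=0$.

\emph{Step 1: spread-out averages.} We claim that, for every probability vector $a$ on $\Z^n$ and every $j\ge0$,
\begin{equation}\label{spread}
\Big|\sum_wa(w)\Psi(w,j)-\bar\Psi_j\Big|\le Ct\big(\|a\|_{\ell^2}+\omega(t)\big),
\end{equation}
with $C$ independent of $j$. By truncation, we may assume that $a$ has finite support. By \eqref{coupling}, we may assume that $c=0$, at a cost $C\|c\|_\infty t^2$.

Put $X_i=\sum_wa(w)\zeta_s(i-w,0)$ and $Y_i=\zeta_s(i,j)$. Shifting the index $i$ gives
\[
\sum_wa(w)\Psi_N(w,j)=\int_0^tN^{-n}\sum_ih(i/N)\,\E[X_i+Y_i-2X_iY_i]\,ds+O(1/N).
\]
By the Cauchy--Schwarz inequality and \eqref{block},
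\[
|\mathrm{Cov}(X_i,Y_i)|\le C\big(\|a\|_{\ell^2}+\sigma s^{1/4}\big)+o(1).
\]

It remains to identify the means. Fix $s>0$. By \eqref{mean} and the compactness of $S_s^\alpha$, we have $J\bar\zeta_s\to(v_s,u_s)$ strongly in $\cH$. So the step functions $\bar\zeta_s(\cdot,0)$ and $i\mapsto\E X_i$ converge to $u_s$ in $L^2(\T^n)$. By the spectral theorem, $\cE_N(\bar\zeta_s-b)\le C/s$. Hence, for $1\le j,j'\le\eps N$,
\[
N^{-n}\sum_i\big(\bar\zeta_s(i,j)-\bar\zeta_s(i,j')\big)^2\le C\eps/s .
\]
Average over $j'$, let $N\to\infty$, and then let $\eps\to0$. This shows that each fixed layer $\bar\zeta_s(\cdot,j)$, $j\ge1$, converges to $v_s|_{y=0}$ in $L^2(\T^n)$. The claim follows.

\emph{Step 2: the boundary layer equations.} Apply Dynkin's formula to $(\zeta(i,0)-\zeta(i+w,j))^2$, sum against $N^{-n}h(i/N)$, and divide by $N^2$. The terms are as follows.
\begin{itemize}
\item The values at times $0$ and $t$, and the reaction, give $O(N^{-2})$. The reservoir does not act when $N>j+1$.
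\item A swap moves one of the two sites, unless its edge joins them, in which case it has no effect. Moving the first site also shifts the argument of $h$, which costs $O(1/N)$.
\item Copying by a road site $(i',0)$ changes the square by at most $\psi_{i'}$. By \eqref{beta}, these moves give $O(1/N)$.
\item When $j=1$, copying by the second site gives exactly $-\Theta_N(w)$.
\end{itemize}
Let $\Delta_w$ be the graph Laplacian of $\Z^n$. In the limit we obtain
\begin{align}
&\sum_{w'\sim w,\ w'\ne0}\big(\Psi(w',0)-\Psi(w,0)\big)=0&&(w\ne0),\label{e0}\\
&(d+D)\Delta_w\Psi(w,1)+d\big(\Psi(w,2)-\Psi(w,1)\big)=\Theta(w),\label{e1}\\
&(d+D)\Delta_w\Psi(w,j)+d\big(\Psi(w,j+1)-2\Psi(w,j)+\Psi(w,j-1)\big)=0&&(j\ge2).\label{e2}
\end{align}
If $\lambda<\infty$, then $\Theta=\lambda(\Psi(\cdot,1)-\Psi(\cdot,0))$. If $\lambda=\infty$, then $\Psi(\cdot,1)=\Psi(\cdot,0)$, because $\Theta_N$ is bounded.

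\emph{Step 3: the road.} By \eqref{e0}, the function $\Psi(\cdot,0)$ is bounded and harmonic for the walk that crosses each edge of the graph $\Z^n\setminus\{0\}$ at rate $1$. So $\Psi(w,0)$ is the average of $\Psi(\cdot,0)$ under the law $a_\tau$ at time $\tau$ of this walk started from $w$. The generator of the walk is symmetric on $\ell^2$. Its kernel in $\ell^2$ is trivial, since the components of the graph are infinite. By the spectral theorem, $\|a_\tau\|_{\ell^2}\to0$ as $\tau\to\infty$. Now \eqref{spread} gives
\begin{equation}\label{flat}
\Psi(w,0)=\bar\Psi_0+O(t\omega(t))\qquad\text{uniformly in }w\ne0 .
\end{equation}
This proves \eqref{goal1}.

\emph{Step 4: the exchange term.} Let $W$ be the walk on $\Z^n$ that starts from $0$ and crosses each edge at rate $d+D$. Let $Y$ be an independent walk on $\{1,2,\dots\}$ that crosses each edge at rate $d$.

Suppose that $\lambda=0$. Then $\Theta=0$, so $\Psi$ is harmonic for $(W,Y)$, and $\Psi(0,1)=\E\Psi(W_\tau,Y_\tau)$ for every fixed $\tau$, where $Y_0=1$. Condition on $Y_\tau$, apply \eqref{spread} to the law of $W_\tau$, and let $\tau\to\infty$. This gives $\Psi(0,1)=\bar\Psi_1+O(t\omega(t))$. Since $K(\lambda')/\lambda'\to1$ as $\lambda'\to0$, \eqref{goal2} follows.

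Suppose now that $\lambda>0$. Then $\alpha=\infty$, so $\bar\Psi_1=\bar\Psi_0$. We also have $\alpha_N\Psi_N(0,1)=N\Theta_N(0)$ and $\kappa_N/N\to K(\lambda)$. It is therefore enough to show that
\begin{equation}\label{theta}
\Theta(0)=K(\lambda)\big(\bar\Psi_0+O(t\omega(t))\big).
\end{equation}
Recall $\mu$ and $g$ from \eqref{K}. We have $\E e^{2\pi\mathrm ik\cdot W_s}=e^{-s\mu(k)}$. So, for any random time $\tau$ independent of $W$,
\[
\PP(W_\tau=0)=\int_{[0,1]^n}\E e^{-\mu(k)\tau}\,dk .
\]
Let $\tau'$ be the time that $Y$ takes to go from $2$ to $1$. Then $\ell=\E e^{-\mu\tau'}$ is the root in $(0,1]$ of $d(\ell+\ell^{-1}-2)=\mu$. Solving this equation gives $\mu+d(1-\ell)=g$.

If $\lambda<\infty$, start $Y$ at $1$, let it also jump from $1$ to $0$ at rate $\lambda$, and let $\tau$ be the time of that jump. It is almost surely finite. By \eqref{e1}, \eqref{e2} and optional stopping, $\Psi(0,1)=\E\Psi(W_\tau,0)$. By \eqref{flat} and $\Psi(0,0)=0$,
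\[
\Theta(0)=\lambda\Psi(0,1)=\lambda\,\PP(W_\tau\ne0)\big(\bar\Psi_0+O(t\omega(t))\big).
\]
Conditioning on the first jump, $L=\E e^{-\mu\tau}$ satisfies $(\mu+\lambda+d)L=\lambda+d\ell L$. Thus $L=\lambda/(\lambda+g)$, and $\lambda\PP(W_\tau\ne0)=\int\lambda(1-L)\,dk=K(\lambda)$. This is \eqref{theta}.

If $\lambda=\infty$, then $\Psi(\cdot,1)=\Psi(\cdot,0)$, and \eqref{e2} gives $\Psi(0,2)=\E\Psi(W_{\tau'},0)$. Equation \eqref{e1} at $w=0$ and \eqref{flat} then yield
\[
\Theta(0)=\big(2n(d+D)+d\,\PP(W_{\tau'}\ne0)\big)\big(\bar\Psi_0+O(t\omega(t))\big).
\]
The first factor equals $\int(\mu+d(1-\ell))\,dk=\int g\,dk=K(\infty)$. This is again \eqref{theta}, and the proof is complete. \qed

\section*{Table of notations}
\addcontentsline{toc}{section}{Table of notations}

\begin{center}
\begin{tabular}{|c|l|}
\hline
Notation & Description\\
\hline
$p$, $n=p-1$ & Dimensions of the field and of the road\\
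$V_N$, $\Lambda_N$, $\zeta_t$ & All sites, field sites, configuration\\
$\alpha_N$, $c$, $f$ & Exchange intensity, reaction rate, reaction term\\
$\cH$, $\cK$, $J$, $\pi_N$ & Hilbert space, profiles, embedding, empirical density\\
$\cE^\alpha$, $A^\alpha$, $R^\alpha$, $S^\alpha_t$ & Macroscopic form, operator, resolvent, semigroup\\
$\cE_N$, $B_N$, $R_N$, $P_t$ & Their one-particle counterparts\\
$\cD$, $F_N$ & Span of the eigenfunctions, corrected test function\\
$K(\lambda)$, $\kappa_N$, $\sigma_N$ & Noise coefficient, effective exchange rate, size of the noise\\
$\Gamma_N$, $Q^\alpha$ & Microscopic and macroscopic bracket densities\\
\hline
\end{tabular}
\end{center}

\end{document}
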